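\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof for sparse ergodic averages in $L^1$]{A Short Proof of Quantitative Convergence for Sparse Ergodic Averages in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krause and Sun proved weak-type $(1,1)$ jump, variation and oscillation inequalities, along lacunary sets of times, for the ergodic averages
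\[ \frac1N\sum_{n\le N}T^{a_n}f, \]
when $a_n=\lfloor n^c\rfloor$ with $1<c<7/6$, and almost surely when $\{a_n\}$ is a random sequence of density $n^{-\alpha}$ with $0<\alpha<1/2$. We give a short proof of both results in the same ranges. A single correlation estimate implies that, off a small set, the sparse averages of an integrable function differ from the Birkhoff averages of a square-integrable function by a sequence of bounded $2$-variation. For $\lfloor n^c\rfloor$, that estimate follows from an elementary count and one discrepancy bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the convergence of the averages
\[ A_Nf:=\frac1N\sum_{n\le N}T^{a_n}f,\qquad T^mf:=f\circ T^m, \]
when the sequence $\{a_n\}$ is sparse and $f$ is merely integrable. Here $(X,\mu,T)$ is a \emph{measure-preserving system}: $\mu$ is $\sigma$-finite and $T:X\to X$ preserves $\mu$.

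Rosenblatt and Wierdl \cite{RW} conjectured that no sequence of upper Banach density zero gives almost everywhere convergence for all $f\in L^1(X)$ in all systems. Convergence does fail along the squares \cite{BM}, but Buczolich \cite{Buc} constructed a counterexample to the conjecture. Urban and Zienkiewicz \cite{UZ} then showed that $\lfloor n^c\rfloor$ is a counterexample for $1<c<1001/1000$, and Mirek \cite{M} reached $c<30/29$. LaVictoire \cite{L} proved that so is, almost surely, the sequence
\begin{equation}\label{e:random}
a_n:=\min\{k:X_1+\dots+X_k=n\},
\end{equation}
where the $X_m$ are independent Bernoulli variables with $\mathbb E X_m=m^{-\alpha}$ and $0<\alpha<1/2$. See \cite{Christ} for sparser examples, \cite{BCK} for the maximal inequality at $\alpha=1/2$, and \cite{CLZ} for a non-commutative version of LaVictoire's theorem.

Krause and Sun \cite{KS} extended the deterministic range to $c<7/6$, which to our knowledge is still the record. They also quantified the convergence, for both families, in terms of the following functionals. Our aim is to give a simpler proof of their theorems.

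\begin{definition}
Let $(b_k)$ be a sequence of complex numbers. For $\epsilon>0$, the \emph{jump count} $\mathcal N_\epsilon(b_k)$ is the supremum of those $J$ for which there are indices $s_1<t_1\le s_2<t_2\le\dots\le s_J<t_J$ with $|b_{t_i}-b_{s_i}|>\epsilon$ for every $i$. For $r\ge2$ and an increasing sequence of indices $\{M_j\}$, the \emph{variation} and \emph{oscillation} are
\begin{align*}
\V^r(b_k)&:=\sup_{k_0<\dots<k_J}\Big(\sum_{i=1}^J|b_{k_i}-b_{k_{i-1}}|^r\Big)^{1/r},\\
\mathcal O_{\{M_j\}}(b_k)&:=\Big(\sum_j\max_{M_j\le k\le M_{j+1}}|b_k-b_{M_j}|^2\Big)^{1/2}.
\end{align*}
For sequences of functions these are evaluated pointwise.
\end{definition}

The jump count in \cite{KS} requires $t_i=s_{i+1}$, so it is no larger than ours. A set $\D\subset\N$ is \emph{$\lambda$-lacunary}, where $\lambda>1$, if each of its elements is at least $\lambda$ times the previous one.

\begin{theorem}[Krause--Sun]\label{t:det}
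Let $a_n=\lfloor n^c\rfloor$ with $1<c<7/6$, and let $\lambda>1$. There is $C=C(c,\lambda)<\infty$ such that
\begin{multline}\label{e:main}
\big\|\epsilon\,\mathcal N_\epsilon(A_Nf:N\in\D)^{1/2}\big\|_{L^{1,\infty}(X)}
+\frac{r-2}{r}\big\|\V^r(A_Nf:N\in\D)\big\|_{L^{1,\infty}(X)}\\
+\big\|\mathcal O_{\{M_j\}}(A_Nf:N\in\D)\big\|_{L^{1,\infty}(X)}\le C\|f\|_{L^1(X)}
\end{multline}
for all measure-preserving systems, all $f\in L^1(X)$, all $\lambda$-lacunary $\D$, all $\epsilon>0$ and $r>2$, and all increasing $\{M_j\}\subset\D$.
\end{theorem}

\begin{theorem}[Krause--Sun]\label{t:ran}
Let $a_n=a_n(\omega)$ be given by \eqref{e:random} with $0<\alpha<1/2$. For almost every $\omega$ and every $\lambda>1$, the conclusion of Theorem \ref{t:det} holds with a constant $C=C(\omega,\alpha,\lambda)<\infty$.
\end{theorem}

The pointwise ergodic theorem is a consequence.

\begin{theorem}\label{t:conv}
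Let $\{a_n\}$ be as in Theorem \ref{t:det} or, almost surely, as in Theorem \ref{t:ran}. Then $A_Nf$ converges almost everywhere as $N\to\infty$, for every measure-preserving system and every $f\in L^1(X)$.
\end{theorem}

\subsection{Proof Strategy}
We work on $\Z$ and transfer at the end. For each $f\in\ell^1$ we construct $g\in\ell^2$ such that, off a small set, $A_Nf$ and the Birkhoff average of $g$ of length $a_N$ differ by a sequence of bounded $2$-variation (Proposition \ref{p:compare}). All three parts of \eqref{e:main} then follow at once from the classical $\ell^2$ theory of Birkhoff averages.

At each time we discard the points where $f$ is too large or too concentrated, and subtract from the sparse kernel its smooth density. The centred kernel has small correlations, so it is handled by expanding a square and taking absolute values. This replaces the stopping intervals, the mean-zero atoms and the double sum over their sizes in \cite[\S3]{KS}. No bound on the Fourier transform of the sparse kernel is needed, and there is no reduction to upper-half averages.

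The truncation changes with the time, which is harmless for a maximal function but matters for the variation. (The good function in \cite[\S3]{KS} also changes with the scale, although its notation does not show this.) To obtain one function $g$ for all times, we average each part of $f$ at the first scale at which it survives the truncation.

For $\lfloor n^c\rfloor$, a correlation at a large gap is a sum of products of two sawtooth functions, so it is bounded by a two-dimensional discrepancy. One exponential sum bound, uniform in the frequencies, controls this discrepancy. It replaces the splitting of the kernel into four pieces and the three frequency regimes in \cite[\S4.1]{KS}.

Several ingredients are borrowed. The use of $L^2$ estimates for weak-type bounds goes back to Fefferman \cite{Fef} and Christ \cite{C88}. Removing large values by the size of the support, and estimating autocorrelations, is the method of \cite{UZ}. Centring the kernel so that atoms need no cancellation is LaVictoire's idea \cite{L} for the maximal function, and \S\ref{s:random} is essentially his estimate. Averaging each piece of $f$ at its own scale to get an $L^2$ function is familiar from \cite{Fef,DM}. The sawtooth identity, the count for small gaps, and the removal of an interval on which the second derivative is small all appear in \cite{KS}. Discrepancy is a standard tool for the sequences $\lfloor n^c\rfloor$; see for instance \cite{SY}.

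\section{Preliminaries}

Let $\mathbf N$ stand for any one of
\[ \epsilon\,\mathcal N_\epsilon^{1/2}\quad(\epsilon>0),\qquad \tfrac{r-2}{r}\,\V^r\quad(r>2),\qquad \mathcal O_{\{M_j\}}. \]
Let $\mathbf N'$ be the same functional, except that $\epsilon$ is replaced by $\epsilon/2$. Then
\begin{equation}\label{e:sub}
\mathbf N(b_k+b_k')\le2\,\mathbf N'(b_k)+2\,\V^2(b_k').
\end{equation}
Indeed, the last two functionals are seminorms dominated by $\V^2$, and for the first we have $\mathcal N_\epsilon(b_k+b_k')\le\mathcal N_{\epsilon/2}(b_k)+4\epsilon^{-2}\V^2(b_k')^2$.

On $\Z$, write $Sf(x):=f(x+1)$ and $P_L:=\frac1L\sum_{m=1}^LS^m$. We use the $\ell^2$ estimates for Birkhoff averages of Bourgain \cite{B} and Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}; see also \cite{MST} for the dependence on $r$.

\begin{proposition}\label{p:birkhoff}
There is an absolute constant $C$ such that, for every choice of $\mathbf N$ and every $g\in\ell^2(\Z)$,
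\[ \|\mathbf N(P_Lg:L\in\N)\|_2\le C\|g\|_2. \]
\end{proposition}

\subsection{Notation}
We write $e(t):=e^{2\pi it}$, and $\{t\}$ for the fractional part of $t$. Sums over intervals run over their integer points, and $\|\cdot\|_p$ is the norm of $\ell^p(\Z)$. The centred Hardy--Littlewood maximal operator on $\Z$, which is of weak type $(1,1)$, is $M_{\mathrm{HL}}$.

\subsection{Asymptotic Notation}
Both $U\lesssim V$ and $U=O(V)$ mean $|U|\le CV$, and $U\approx V$ means $U\lesssim V\lesssim U$. The constant $C$ may depend on the sequence $\{a_n\}$ and on $\lambda$. It never depends on $f$, $\D$, $\epsilon$, $r$, $\{M_j\}$ or the system.

\section{Calder\'on--Zygmund Theory}

In this section $(X,T)$ is $\Z$ with the shift $x\mapsto x+1$. We need only one property of the set of times.

\begin{definition}\label{d:adm}
A set $\A\subset\N$ is \emph{admissible} if there are $1/2<\gamma<1$, $0<\delta<1/2$, and a non-increasing $w:\N\to(0,1]$ with $w(m)\approx m^{\gamma-1}$, such that the correlations
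\[ \mathcal C_I(x):=\sum_{m:\ m,\,m+x\in I}\xi(m)\xi(m+x),\qquad \xi:=\one_\A-w, \]
satisfy
\begin{equation}\label{e:corr}
|\mathcal C_I(x)|\lesssim L^{2\gamma-1}\big(L^{-\delta}+\one_{x\le L^{1-\delta}}\big)
\end{equation}
whenever $L$ is a power of $2$, $I\subset[L,2L)$ is an interval, and $1\le x<L$.
\end{definition}

Fix such a set, and put $W(L):=\sum_{m\le L}w(m)\approx L^\gamma$. We first count its elements. For $I$ as above let $\Xi:=\sum_{m\in I}\xi(m)$. Since $\xi^2\le|\xi|\le\xi+2w$, we have $\mathcal C_I(0)\le\Xi+O(L^\gamma)$. Hence, by \eqref{e:corr},
\[ \Xi^2=\mathcal C_I(0)+2\sum_{1\le x<L}\mathcal C_I(x)\le|\Xi|+O(L^{2\gamma-\delta}). \]
So $|\Xi|\lesssim L^{\gamma-\delta/2}$ and $\mathcal C_I(0)\lesssim L^\gamma$. Summing over dyadic blocks gives
\begin{equation}\label{e:count}
|\A\cap[1,L]|=W(L)+O(L^{\gamma-\delta/2})\qquad\text{for all }L\in\N.
\end{equation}
In particular $\A$ is infinite. Let $a_1<a_2<\cdots$ be its elements.

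\begin{proposition}\label{p:compare}
Let $\A$ be admissible and let $\D$ be $\lambda$-lacunary. For every $f\in\ell^1(\Z)$ there is $g\in\ell^2(\Z)$ such that
\[ \|g\|_2^2\le6\|f\|_1\qquad\text{and}\qquad\big|\{\V^2(A_Nf-P_{a_N}g:N\in\D)>1\}\big|\lesssim\|f\|_1. \]
\end{proposition}

Fix $f$. We measure its concentration near $y$ by
\[ R(y):=\sup_{t\ge0}\Big(\sum_{|s|\le t}|f(y+s)|-2t\Big), \]
so that $R\ge0$ and
\begin{equation}\label{e:R}
\sum_{|s|\le t}|f(y+s)|\le R(y)+2t\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{l:l2}
If $|h|\le|f|$ and $L\in\N$, then
\[ \Big\|\sum_{m\le L}\xi(m)S^mh\Big\|_2^2\lesssim Q(L):=\sum_y|h(y)|\big(L^\gamma|f(y)|+L^{2\gamma-1}R(y)+L^{2\gamma-\delta}\big). \]
\end{lemma}

\begin{proof}
Let $K$ be a power of $2$ and $I\subset[K,2K)$ an interval. Expanding the square,
\[ \Big\|\sum_{m\in I}\xi(m)S^mh\Big\|_2^2\le\sum_y|h(y)|\sum_{|s|<K}|\mathcal C_I(|s|)|\,|f(y+s)|. \]
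In the inner sum, $s=0$ contributes $O(K^\gamma|f(y)|)$. By \eqref{e:corr}, and \eqref{e:R} with $t=K$ and $t=K^{1-\delta}$, the other terms contribute $O(K^{2\gamma-1}(R(y)+K^{1-\delta}))$. So the left side is $O(Q(K))$. For $K\le L$ we have $Q(K)\le(K/L)^{2\gamma-1}Q(L)$, and $2\gamma-1>0$. The lemma follows from the triangle inequality over the blocks $I=[K,2K)\cap[1,L]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compare}]
We may assume that $\D=\{N_1<N_2<\cdots\}$ is infinite. Put $L_k:=a_{N_k}$ and $W_k:=W(L_k)$. By \eqref{e:count},
\[ N_k\approx W_k\approx L_k^\gamma,\qquad|1-N_k/W_k|\lesssim L_k^{-\delta/2}. \]
In particular $W_j/W_k$ and $L_j/L_k$ are $O(\lambda^{j-k})$ for $j\le k$. Define
\[ B_k:=\frac1{W_k}\sum_{m\le L_k}w(m)S^m,\qquad\mathcal E_k:=\frac1{W_k}\sum_{m\le L_k}\xi(m)S^m, \]
so that $B_k+\mathcal E_k=(N_k/W_k)A_{N_k}$.

\smallskip
\emph{Step 1: Truncation.} Let
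\[ G_k:=\{y:|f(y)|\le N_k,\ R(y)\le L_k\},\qquad f_k:=f\one_{G_k}. \]
The sets $G_k$ increase with $k$. Define the exceptional set
\[ E:=\{M_{\mathrm{HL}}f>1/3\}\cup\bigcup_k\bigcup_{n\le N_k}\{x:|f(x+a_n)|>N_k\}. \]
Its size satisfies
\[ |E|\lesssim\|f\|_1+\sum_y\sum_{k:\,N_k<|f(y)|}N_k\lesssim\|f\|_1. \]
Suppose that $R(x+m)>L_k$ for some $1\le m\le L_k$. Then, for some $t\ge0$,
\[ \sum_{|s|\le t+L_k}|f(x+s)|>L_k+2t\ge\tfrac13\big(2(t+L_k)+1\big), \]
so $x\in E$. Thus $x+a_n\in G_k$ whenever $x\notin E$ and $n\le N_k$, and therefore
\begin{equation}\label{e:trunc}
A_{N_k}f=A_{N_k}f_k\quad\text{off }E,\quad\text{for all }k.
\end{equation}
By Lemma \ref{l:l2},
\begin{equation}\label{e:centred}
\sum_k\|\mathcal E_kf_k\|_2^2\lesssim\sum_y|f(y)|\sum_{k:\,y\in G_k}\Big(\frac{|f(y)|}{N_k}+\frac{R(y)}{L_k}+L_k^{-\delta}\Big)\lesssim\|f\|_1,
\end{equation}
because the three inner series decay geometrically and start at terms that are at most $1$.

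\smallskip
\emph{Step 2: The function $g$.} Put $f_0:=0$ and $d_j:=f_j-f_{j-1}$. Then $d_j$ is supported in $G_j$, and $\sum_j|d_j|\le|f|$. Define
\[ g:=\sum_{j\ge1}P_{L_j}d_j,\qquad\tau_k:=\sum_{j>k}P_{L_j}d_j. \]
For $i\le j$, the kernel of $P_{L_j}^*P_{L_i}$ is at most $1/L_j$ and is supported in $[-L_j,L_j]$. Using \eqref{e:R} and the bound $R\le L_j$ on $G_j$, we get
\[ \|g\|_2^2\le2\sum_{i\le j}\big\langle P_{L_j}^*P_{L_i}|d_i|,|d_j|\big\rangle\le2\sum_j\sum_y\frac{|d_j(y)|}{L_j}\sum_{|s|\le L_j}|f(y+s)|\le6\|f\|_1. \]

\smallskip
\emph{Step 3: Comparing the smooth averages.} Let $v\ge0$ be non-increasing and summable on $\N$, and zero elsewhere. By telescoping, $\sum_n|v(n)-v(n-m)|=2\sum_{n\le m}v(n)$ for $m\ge1$. Hence, in the operator norm of $\ell^1$,
\begin{equation}\label{e:shift}
\|B_k(1-S^m)\|\le2W(m)/W_k,\qquad\|P_L(1-S^m)\|\le2m/L.
\end{equation}
The definitions give
\[ \rho_k:=B_kf_k-B_kg+\tau_k=\sum_{j\le k}B_k(1-P_{L_j})d_j+\sum_{j>k}P_{L_j}(1-B_k)d_j. \]
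Both $P_{L_j}$ and $B_j$ are convex combinations of the shifts $S^m$, $1\le m\le L_j$. So by \eqref{e:shift} the operator applied to $d_j$ has norm at most $2W_j/W_k$ in the first sum, and at most $2L_k/L_j$ in the second. Therefore
\begin{equation}\label{e:rho}
\sum_k\|\rho_k\|_1\lesssim\sum_{j,k}\lambda^{-|j-k|}\|d_j\|_1\lesssim\|f\|_1.
\end{equation}

Next, at a frequency $0<|\theta|\le1/2$, the Fourier multipliers of $B_k$ and $P_{L_k}$ are both $1+O(L_k|\theta|)$. When $L_k|\theta|\ge1$ they are both $O((L_k|\theta|)^{-\gamma})$. This follows from \eqref{e:shift} with $m=\lfloor1/(2|\theta|)\rfloor$, for which $|1-e(m\theta)|\ge1$. Their differences are therefore square-summable in $k$, uniformly in $\theta$, and Plancherel's theorem gives
\begin{equation}\label{e:planch}
\sum_k\|(B_k-P_{L_k})g\|_2^2\lesssim\|g\|_2^2\lesssim\|f\|_1.
\end{equation}

\smallskip
\emph{Step 4: Conclusion.} By \eqref{e:trunc}, off $E$ we have $A_{N_k}f-P_{L_k}g=u_k+v_k-\tau_k$, where
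\[ u_k:=\mathcal E_kf_k+(B_k-P_{L_k})g,\qquad v_k:=\rho_k+(1-N_k/W_k)A_{N_k}f_k. \]
Hence, off $E$,
\[ \V^2(A_{N_k}f-P_{L_k}g)\le2\Big(\sum_k|u_k|^2\Big)^{1/2}+2\sum_k|v_k|+\sum_j|P_{L_j}d_j|. \]
The first term has squared $\ell^2$ norm $O(\|f\|_1)$, by \eqref{e:centred} and \eqref{e:planch}. The second has $\ell^1$ norm $O(\|f\|_1)$, by \eqref{e:rho} and $\sum_kL_k^{-\delta/2}\lesssim1$. The third has $\ell^1$ norm at most $\|f\|_1$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Examples}\label{s:examples}

We now check that both families of sequences are admissible. Since $|\mathcal C_I(x)|\le L$, it is enough to prove \eqref{e:corr} for large $L$.

\subsection{Deterministic Examples}
Let $1<c<7/6$, and set
\[ \A:=\{\lfloor n^c\rfloor:n\in\N\},\qquad\gamma:=1/c\in(6/7,1),\qquad w(m):=(m+1)^\gamma-m^\gamma. \]
An integer $m\ge1$ lies in $\A$ exactly when $[m^\gamma,(m+1)^\gamma)$ contains an integer. So $\one_\A(m)=\lceil(m+1)^\gamma\rceil-\lceil m^\gamma\rceil$, that is,
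\begin{equation}\label{e:saw}
\xi(m)=\psi(-(m+1)^\gamma)-\psi(-m^\gamma),\qquad\psi(u):=\{u\}-\tfrac12.
\end{equation}

We quote two classical inequalities. The first is \cite[Theorem 2.2]{GK}, and the second is the two-dimensional case of \cite[Theorem 1.21]{DT}.

\begin{lemma}[van der Corput]\label{l:vdc}
Let $F$ be a real $C^2$ function on an interval $J$, with $\eta\le|F''|\le\kappa\eta$ for some $0<\eta\le1\le\kappa$. Then
\[ \Big|\sum_{m\in J}e(F(m))\Big|\lesssim\kappa|J|\eta^{1/2}+\eta^{-1/2}. \]
\end{lemma}

\begin{lemma}[Erd\H os--Tur\'an--Koksma]\label{l:etk}
Let $(u_m,v_m)_{m\in J}$ be finitely many points of $\mathbb R^2$, and let $H\ge1$. Then the discrepancy
\[ \Delta:=\sup_{0\le s,t\le1}\Big|\sum_{m\in J}\big(\one_{\{u_m\}<s}\one_{\{v_m\}<t}-st\big)\Big| \]
satisfies
\[ \Delta\lesssim\frac{\#J}{H}+\sum_{0<\max(|h_1|,|h_2|)\le H}\frac{\big|\sum_{m\in J}e(h_1u_m+h_2v_m)\big|}{(1+|h_1|)(1+|h_2|)}. \]
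\end{lemma}

We take $H:=L^{(2-\gamma)/4}$. Then $L^{\gamma-2}=H^{-4}$, and $H^{7/2}\le L$ because $\gamma>6/7$.

\begin{lemma}\label{l:exp}
Let $L$ be large, let $J\subset[L,2L]$ be an interval, and let $L^\gamma/2\le y\le L$. For all integers $h_1,h_2$ with $0<\max(|h_1|,|h_2|)\le H$,
\[ \Big|\sum_{m\in J}e\big(h_1m^\gamma+h_2(m+y)^\gamma\big)\Big|\lesssim L/H. \]
\end{lemma}

\begin{proof}
The phase $F$ has
\[ F''(t)=\gamma(\gamma-1)t^{\gamma-2}\big(q-h_2u(t)\big),\qquad q:=h_1+h_2,\quad u(t):=1-(1+y/t)^{\gamma-2}. \]
On $[L,2L]$ we have $u\approx y/L$ and $-u'\approx y/L^2$. Put $b:=|h_2|y/L$ and $\Lambda:=1+|q|+b$, so that $1\le\Lambda\lesssim H$. As $u$ is monotone, the set
\[ J_0:=\{t\in[L,2L]:|q-h_2u(t)|<\Lambda/H\} \]
is an interval. We claim that its length is $O(L/H)$.

If $q=0$, then $h_2\ne0$, so $bH\ge L^{\gamma-1}H/2$, which tends to infinity with $L$. Hence $\Lambda/H=o(b)$ while $|h_2u|\approx b$, and $J_0$ is empty. If $q\ne0$ and $J_0$ is not empty, then $\Lambda\le2|q|+b\le2\Lambda/H+O(b)$, so $\Lambda\lesssim b$. Hence $|h_2u'|\gtrsim\Lambda/L$ on $[L,2L]$, and the claim follows.

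We bound the sum over $J\cap J_0$ trivially. The rest of $J$ consists of at most two intervals, on which $\Lambda H^{-5}\lesssim|F''|\lesssim\Lambda H^{-4}$. By Lemma \ref{l:vdc} these contribute
\[ \lesssim HL(\Lambda H^{-5})^{1/2}+(\Lambda H^{-5})^{-1/2}\lesssim L/H+H^{5/2}\lesssim L/H.\qedhere \]
\end{proof}

\begin{proposition}\label{p:det}
The set $\A$ is admissible, with any $0<\delta<\min\{1-\gamma,(7\gamma-6)/4\}$.
\end{proposition}

\begin{proof}
\emph{Large gaps: $L^\gamma<x<L$.} By \eqref{e:saw}, $\mathcal C_I(x)$ is a signed sum of four expressions
\[ \sum_{m\in J}\psi(u_m)\psi(v_m),\qquad u_m:=-m^\gamma,\quad v_m:=-(m+y)^\gamma, \]
where $J\subset[L,2L]$ is an interval and $y\in\{x-1,x,x+1\}$. Since $\psi(u)=\int_0^1(s-\one_{\{u\}<s})\,ds$, each of them equals
\[ \int_0^1\!\!\int_0^1\sum_{m\in J}\big(s-\one_{\{u_m\}<s}\big)\big(t-\one_{\{v_m\}<t}\big)\,ds\,dt. \]
The identity $(s-a)(t-b)=(ab-st)-t(a-s)-s(b-t)$ shows that the integrand is at most $3\Delta$ in absolute value. By Lemmas \ref{l:etk} and \ref{l:exp},
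\[ |\mathcal C_I(x)|\lesssim\frac LH\log^2L=L^{2\gamma-1-(7\gamma-6)/4}\log^2L\lesssim L^{2\gamma-1-\delta}. \]

\smallskip
\emph{Small gaps: $1\le x\le K:=L^\gamma$.} Here $x\le L^{1-\delta}$, so we only need the bound $O(L^{2\gamma-1})=O(K^{2-c})$. Use $|\xi|\le\one_\A+w$ in both factors. Since $w\lesssim L^{\gamma-1}$ on $I$ and $|\A\cap I|\lesssim L^\gamma$, the terms containing $w$ contribute $O(L^{2\gamma-1})$. It remains to count the pairs $(n,l)$ with
\[ K\le n<n+l\le2K,\qquad\lfloor(n+l)^c\rfloor-\lfloor n^c\rfloor=x. \]
For such a pair, $\phi_l(n):=(n+l)^c-n^c\ge1$ is within $1$ of $x$. Thus $x\approx\phi_l(n)\approx lK^{c-1}$, so $l\approx l_0:=xK^{1-c}$, and there are $O(l_0)$ choices of $l$. For each of them $\phi_l'\approx l_0K^{c-2}$ on $[K,2K]$, so there are $O(1+K^{2-c}/l_0)$ choices of $n$. The total is $O(l_0+K^{2-c})=O(K^{2-c})$, as $x\le K$.
\end{proof}

\subsection{Random Examples}\label{s:random}
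Let $0<\alpha<1/2$, and set
\[ \A:=\{m:X_m=1\},\qquad\gamma:=1-\alpha,\qquad w(m):=m^{-\alpha}. \]
The increasing enumeration of $\A$ is the sequence \eqref{e:random}. We use Bernstein's inequality: if the $Y_i$ are independent with mean zero, $|Y_i|\le1$ and $\sum_i\mathbb EY_i^2\le V$, then
\[ \mathbb P\Big(\Big|\sum_iY_i\Big|>t\Big)\le2e^{-t^2/(3V)}\qquad\text{for }0<t\le V. \]

\begin{proposition}\label{p:ran}
Almost surely $\A$ is admissible, with $\delta=(2\gamma-1)/4$.
\end{proposition}

\begin{proof}
Split $\mathcal C_I(x)$ into two sums according to the parity of $\lfloor m/x\rfloor$. Within each sum the pairs $\{m,m+x\}$ are disjoint, so the terms $\xi(m)\xi(m+x)$ are independent. They have mean zero, are bounded by $1$, and have total variance at most $V:=L^{2\gamma-1}$. Hence
\[ \mathbb P\big(|\mathcal C_I(x)|>2V^{3/4}\big)\le4e^{-V^{1/2}/3}. \]
There are at most $L^3$ choices of $(I,x)$, and $V$ is a positive power of $L$. By the Borel--Cantelli lemma, almost surely $|\mathcal C_I(x)|\le2V^{3/4}=2L^{2\gamma-1-\delta}$ for all large $L$ and all $I$ and $x$.
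\end{proof}

\section{Pointwise Convergence}

By Propositions \ref{p:det} and \ref{p:ran}, we may assume that $\{a_n\}$ enumerates an admissible set.

\begin{proof}[Proof of Theorems \ref{t:det} and \ref{t:ran}]
First let $f\in\ell^1(\Z)$, and take $g$ from Proposition \ref{p:compare}. By \eqref{e:sub} and Proposition \ref{p:birkhoff},
\begin{align*}
|\{\mathbf N(A_Nf:N\in\D)>4\}|&\le|\{\mathbf N'(P_{a_N}g:N\in\D)>1\}|+O(\|f\|_1)\\
&\lesssim\|g\|_2^2+\|f\|_1\lesssim\|f\|_1.
\end{align*}
(For the oscillation, Proposition \ref{p:birkhoff} is applied with the sequence $\{a_{M_j}\}$.) The constant does not depend on $\mathbf N$. Rescaling $f$, and $\epsilon$ with it, we obtain
\[ |\{\mathbf N(A_Nf:N\in\D)>t\}|\le Ct^{-1}\|f\|_1\qquad\text{for all }t>0. \]

Now we transfer, following Calder\'on \cite{Cal}. Let $f\in L^1(X)$, let $L,U\in\N$, and put
\[ \Omega:=\{x\in X:\mathbf N(A_Nf(x):N\in\D,\ a_N\le L)>t\}. \]
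Applying the last inequality to the sequence $m\mapsto f(T^mx)\one_{0\le m<U+L}$ gives
\[ \sum_{0\le y<U}\one_\Omega(T^yx)\le Ct^{-1}\sum_{0\le m<U+L}|f(T^mx)|. \]
Integrating in $x$ yields $U\mu(\Omega)\le Ct^{-1}(U+L)\|f\|_{L^1(X)}$. Let $U\to\infty$ and then $L\to\infty$. The three choices of $\mathbf N$ give \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
We may assume that $f\ge0$. Fix $q\in\N$, and put $N_1:=1$ and $N_{k+1}:=\lceil(1+1/q)N_k\rceil$. By \eqref{e:main}, $\V^3(A_{N_k}f)$ is finite almost everywhere, so $A_{N_k}f$ has a finite limit almost everywhere. For $N_k\le N\le N_{k+1}$,
\[ \frac{N_k}{N_{k+1}}A_{N_k}f\le A_Nf\le\frac{N_{k+1}}{N_k}A_{N_{k+1}}f. \]
Hence $\limsup_NA_Nf\le(1+1/q)^2\liminf_NA_Nf<\infty$ almost everywhere. Letting $q\to\infty$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

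\bibitem{Buc} Z. Buczolich, \emph{Universally $L^1$ good sequences with gaps tending to infinity}, Acta Math. Hungar. \textbf{117} (2007), 91--140.

\bibitem{BM} Z. Buczolich and R. D. Mauldin, \emph{Divergent square averages}, Ann. of Math. \textbf{171} (2010), 1479--1530.

\bibitem{BCK} W. Burstein, L. Catani and B. Krause, \emph{Pointwise convergence of random ergodic averages at the $L^1$ endpoint}, arXiv:2610.04106.

\bibitem{CLZ} L. Cadilhac, C. Le Merdy and S. Zadeh, \emph{A non-commutative individual ergodic theorem along sparse random subsequences}, arXiv:2609.07970.

\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{C88} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988), 19--42.

\bibitem{Christ} M. Christ, \emph{A weak type $(1,1)$ inequality for maximal averages over certain sparse sequences}, arXiv:1108.5664.

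\bibitem{DT} M. Drmota and R. F. Tichy, \emph{Sequences, Discrepancies and Applications}, Lecture Notes in Math. 1651, Springer, 1997.

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana \textbf{15} (1999), 233--265.

\bibitem{Fef} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge Univ. Press, 1991.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 889--935.

\bibitem{KS} B. Krause and Y.-C. Sun, \emph{Quantitative convergence for sparse ergodic averages in $L^1$}, arXiv:2504.12510.

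\bibitem{L} P. LaVictoire, \emph{An $L^1$ ergodic theorem for sparse random subsequences}, Math. Res. Lett. \textbf{16} (2009), 849--859.

\bibitem{M} M. Mirek, \emph{Weak type $(1,1)$ inequalities for discrete rough maximal functions}, J. Anal. Math. \textbf{127} (2015), 247--281.

\bibitem{MST} M. Mirek, E. M. Stein and B. Trojan, \emph{$\ell^p(\mathbb Z^d)$-estimates for discrete operators of Radon type: variational estimates}, Invent. Math. \textbf{209} (2017), 665--748.

\bibitem{RW} J. M. Rosenblatt and M. Wierdl, \emph{Pointwise ergodic theorems via harmonic analysis}, in Ergodic Theory and its Connections with Harmonic Analysis, London Math. Soc. Lecture Note Ser. 205, Cambridge Univ. Press, 1995, 3--151.

\bibitem{SY} K. Saito and Y. Yoshida, \emph{Distributions of finite sequences represented by polynomials in Piatetski-Shapiro sequences}, arXiv:2006.13930.

\bibitem{UZ} R. Urban and J. Zienkiewicz, \emph{Weak type $(1,1)$ estimates for a class of discrete rough maximal functions}, Math. Res. Lett. \textbf{14} (2007), 227--237.

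\end{thebibliography}

\end{document}
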